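\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{equation}%
  (\theequation)\ \textit{#1}\ }
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Hom}{\operatorname{Hom}}
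\newcommand{\End}{\operatorname{End}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\textbf{Reciprocity for mirror branes\\ on the moduli of Higgs bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove, in every rank, a symmetry of the pairing between mirror
branes which Hausel, Mellit and Pei discovered in rank two. For the exterior
powers of the Dirac bundle, we lift their equality of indices to an isomorphism
of complexes on the entire Hitchin base. The equality of indices is proved for a
larger family, which also contains the branes of Hausel and Hitchin and those of
the Bump--Friedberg period, and is traced to the duality of Macdonald polynomials.
\end{abstract}

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, and consider Higgs
bundles of rank $N\ge2$ on $C$. Mirror symmetry \cite{kw,dp} matches certain
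Lagrangian branes $A$ on their moduli space with hyperholomorphic branes
$\Lambda$. If the matching is realised by a Fourier--Mukai transform with a
symmetric kernel, then any two mirror pairs $(A,\Lambda)$ and $(A',\Lambda')$ must
obey the \emph{reciprocity law}
\[
\RG(A\otimes\Lambda')\;\cong\;\RG(A'\otimes\Lambda). \tag{$*$}
\]
In this paper we prove $(*)$ when $\Lambda$ and $\Lambda'$ are exterior powers of
the Dirac bundle. For a much larger family of pairs, we prove that the two sides
have the same character under scaling of the Higgs field.

The interest of $(*)$ is that it sees the nilpotent cone. Proposed mirror pairs
have mostly been checked on smooth Hitchin fibres \cite{hi,fj,hlm}, and the
equivalences of Arinkin \cite{ar} and Toda \cite{to} require reduced spectral
curves. The problem of testing mirror pairs over the whole base, through their
equivariant Euler pairing, is posed in \cite[\S3]{ha}. Two such tests are known to
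us. Hausel and Hitchin \cite{hh} treated very stable upward flows, each of which
contains a single fixed point (see also \cite{fa}). Hausel, Mellit and Pei
\cite{hmp} treated exterior powers of the Dirac bundle, whose mirrors have fixed
loci of positive dimension. Their theorem is confined to rank two, concerns Euler
characteristics only, and rests on a functional equation which they describe as
mysterious. We remove both restrictions and replace the functional equation by a
classical identity. The isomorphism appears to be new already for $N=2$.

Two limits should be stated. We do not construct the Fourier--Mukai equivalence.
Also, the branes of \cite{hmp} have a second extension to higher rank, namely
Hitchin's $\mathrm{U}(n,n)$-branes and their mirrors supported on symplectic Higgs
bundles \cite{hi}. For $n>1$ we treat only a framed version of these, whose
mirrors have full support.

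The proofs of our two theorems are independent. For the isomorphism, we write each
side of $(*)$ as the cohomology of a complex on a product of two symmetric powers
of $C$ with the Hitchin base. This complex is pulled back from a space of jets of
spectral curves, where it is a single sheaf, and we identify that sheaf with an
ideal whose definition is symmetric. The use of antisymmetrisation and of a depth
argument is modelled on Arinkin's Poincar\'e sheaf \cite{ar}.

For the equality of characters, we reduce to split bundles and sum over all
degrees. As in the index formulae of Teleman and Woodward \cite{tw}, the genus then
enters only as an exponent $g-1$. A universality argument in the manner of
\cite{egl,wa} determines the sum from its analogue on the equivariant affine line,
where reciprocity becomes the Macdonald--Koornwinder duality. Macdonald theory has
been linked before with quasimaps and with mirror symmetry \cite{bfs,gk}, and
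Arbesfeld \cite{arb} has combined it with universality on Hilbert schemes of
surfaces.

The branes are described in \S\ref{branes} and the theorems are stated in
\S\ref{statements}. Section~\ref{kernel} proves the isomorphism. The index identity
occupies \S\ref{line}, which removes the curve, and \S\ref{macdonald}, which
evaluates what remains. In \S\ref{ranktwo} we return to the setting of \cite{hmp}.

\medskip\noindent\textit{Notation.}
The group $T=\mathbb{C}^\times$ scales the Higgs field, and $t$ is its character on
linear functions of that field; we pass to a double cover to allow $t^{1/2}$. We fix
a square root of the canonical bundle $K$ and put $\bK=K\otimes t^{-1}$, so that a
Higgs field is an invariant map $\Phi:E\to E\bK$. We write $\RG$ for the derived
direct image along $C$. A line bundle $L$ on $C$ defines the rank $d$ bundle
$L^{[d]}$ on the symmetric power $C^{(d)}$, with fibre $H^0(L|_D)$ at $D$. The
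Deligne pairing \cite{de} is $\langle\ ,\ \rangle$; thus $\langle L,\cO(D)\rangle$
is the norm of $L|_D$. Finally, $\sh(w)=w^{-1/2}-w^{1/2}$.

\section{Dirac branes and their mirrors}\label{branes}

We first describe the mirrors of the exterior powers of the Dirac bundle, which are
smooth varieties. We then introduce the larger family, which needs virtual classes.

\para{The Dirac complex.}
For a family of Higgs bundles $(E,\Phi)$, set
\[
\bD(E)=t^{1/2}\,\RG\bigl(E\xrightarrow{\ \Phi\ }E\bK\bigr)[1].
\]
On stable Higgs bundles of degree zero and rank at least two this is a vector
bundle, the \emph{Dirac bundle}. In general it is a perfect complex, and its
exterior powers are the sign-isotypic parts of its tensor powers.

\para{Divisors on the zero section.}\label{Sd}
Let $B=\bigoplus_{k=2}^NH^0(\bK^k)$ be the trace-free Hitchin base, with coordinates
$a_2,\dots,a_N$, and put $a_1=0$. For $0\le d<(N-1)(2g-2)$, let
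\[
S_d=\{(D,a)\in C^{(d)}\times B:\ a_N|_D=0\}.
\]
This is a vector bundle over $C^{(d)}$, and the projection $h:S_d\to B$ is proper.
Write $a_N=\sigma\alpha$, where $\sigma$ is the canonical section of $\cO(D)$. On
\[
E=\cO\oplus\bK^{-1}\oplus\dots\oplus\bK^{2-N}\oplus\bK^{1-N}(D),
\]
with summands labelled $v_0,\dots,v_{N-1}$, define a Higgs field by
\begin{equation}\label{higgs}
\Phi v_k=v_{k+1}\ \ (k<N-2),\qquad
\Phi v_{N-2}=\sigma v_{N-1}-\sum_{k=1}^{N-1}a_kv_{N-1-k},\qquad
\Phi v_{N-1}=-\alpha v_0 .
\end{equation}
Its characteristic polynomial is $x^N+a_2x^{N-2}+\dots+a_N$, and $S_0$ is the Hitchin
section. Put
\[
\bE=E\otimes\bK^{(N-1)/2},\qquad M=t^{1/2}\bK^{(N+1)/2}.
\]
The line bundle $\det M^{[d]}$ is a square root of the relative canonical bundle
$\det K^{[d]}\otimes\det(\bK^N)^{[d]}$ of $h$. Our brane is $S_d$ together with this
square root.

To fix the determinant, suppose that $N$ divides $d$. Let $\tilde C^{(d)}$ be the stack
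of divisors $D$ together with a line bundle $R$ and an isomorphism $R^N\cong\cO(D)$.
It is a $\mu_N$-gerbe over an \'etale cover of $C^{(d)}$ of degree $N^{2g}$. The
pull-back $\tilde S_d$ of $S_d$ carries the family of $\mathrm{SL}_N$-Higgs bundles
$\tilde\bE=\bE\otimes R^{-1}$.

\para{Framed bundles.}\label{framed}
Consider bundles $E=E^+\oplus E^-$, with summands of ranks $\lceil N/2\rceil$ and
$\lfloor N/2\rfloor$, together with
\[
\Phi_0:E^\pm\to E^\mp\bK,\qquad \psi:\cO\to E^+,\qquad\psi^*:E^+\to\bK .
\]
We require $\psi$ to be a cyclic vector for $\Phi_0$ at the generic point of $C$, and
we give $E$ the Higgs field $\Phi=\Phi_0+\psi\psi^*$. The sections $\Phi_0^{N-i}\psi$
define an inclusion of sheaves
\[
E_0:=\bigoplus\nolimits_{i=1}^N\bK^{i-N}\subset E .
\]
The summands with $i$ odd lie in one of $E^\pm$, and those with $i$ even in the other.
Call their colengths $d_1+d_2$ and $d_2$ respectively, and let $A_{d_1,d_2}$ be the
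moduli space of such data.

The restrictions of $\Phi_0$ and $\psi^*$ to $E_0$ are given by the even coefficients
of $\det(x-\Phi_0)$ and by the sections $\psi^*\Phi_0^{2k}\psi$. Their regularity on
$E$ is a closed condition. So $A_{d_1,d_2}$ is a closed subscheme of the product of
$\bigoplus_{k=1}^NH^0(\bK^k)$ with two Quot schemes. It is also open in the stack of
pairs $E^\pm$ with arbitrary sections $(\Phi_0,\psi,\psi^*)$, and inherits from there a
perfect obstruction theory, with virtual tangent class
\begin{equation}\label{tangent}
\RG\Bigl(\sum\nolimits_\pm\bigl(\Hom(E^\pm,E^\mp)\bK-\End E^\pm\bigr)
+E^++(E^+)^\vee\bK\Bigr).
\end{equation}

\para{Hecke transforms.}\label{hecke}
We modify a family of Higgs bundles $(E,\Phi)$ in two ways.
\begin{enumerate}\itemsep0ex
\item[(i)] Given $r\ge0$, choose $E'\supset E$ of colength $r$ with $\Phi(E')\subset E\bK$.
The $E'$ of colength $r$ form the smooth relative Quot scheme of quotients
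$\mathcal{Q}=E^\vee/E'^\vee$, with tangent bundle $\RG(E'\otimes\mathcal{Q})$. The
condition on $\Phi$ is the vanishing of a section of the vector bundle
$\Ob=\RG(E\bK\otimes\mathcal{Q})$.
\item[(ii)] Given $p\in C$ and $0\le k\le N$, choose a $\Phi$-invariant $E'$ with
$E\subset E'\subset E(p)$ and $\dim E'/E=k$. This is the zero locus, in a Grassmann
bundle, of a section of $\Ob=\Hom(E'/E,E(p)/E')\otimes\bK_p$.
\end{enumerate}
In both cases $E'$ inherits a Higgs field, and the zero locus is given its Koszul
virtual structure.

A \emph{label} $\bd$ consists of integers $d_1,d_2\ge0$, a list $r_1,\dots,r_m$ and a
list $(p_1,k_1),\dots,(p_n,k_n)$. Its size is $|\bd|=d_1+2d_2+\sum r_i+\sum k_i$. Let
$A_\bd$ be obtained from $A_{d_1,d_2}$ by applying the transforms (i) and then the
transforms (ii) in the two lists. The matching brane is
\begin{equation}\label{Lambda}
\Lambda_\bd(\bE)=\Lambda^{d_1}\bD(\bE)\otimes\Lambda^{d_2}\bD(\Lambda^2\bE)\otimes
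\bigotimes_{i=1}^m\Lambda^{r_i}\bD(\bE)\otimes\bigotimes_{i=1}^n\Lambda^{k_i}\bE_{p_i}.
\end{equation}
On any of the spaces $A_\bd$, with final bundle $E$, we evaluate these classes at
\begin{equation}\label{kappa}
\bE=E\otimes\bK^{(N-1)/2}\otimes\bigl(\det E\otimes\det E_0^{-1}\bigr)^{-\kappa}
\end{equation}
for a fixed $\kappa\in\bQ$. The value $\kappa=0$ belongs to $\mathrm{GL}_N$, and
$\kappa=1/N$ to fixed determinant.

\begin{lemma}\label{stable}
If $|\bd|<N(g-1)$, every Higgs bundle in $A_\bd$ is stable. The same holds for $S_d$
if $d<N(g-1)$.
\end{lemma}

\begin{proof}
The section $\psi$, or $v_0$, is generically cyclic for $\Phi$. So a quotient Higgs bundle of
rank $l<N$ contains $\cO\oplus\dots\oplus K^{1-l}$ and has slope at least $(2-N)(g-1)$.
The slope of $E$ is $(1-N)(g-1)+|\bd|/N$, which is smaller.
\end{proof}

\noindent In this range the branes lie in the smooth part of the moduli space. For
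$N=2$ it is the range of the main theorem of \cite{hmp}.

\para{The index.}\label{index}
For an equivariant $K$-class $W$ on $A_\bd$, set
\[
\Ind(A_\bd;W)=\chi_T\bigl(A_\bd;\cO^{\rm vir}\otimes K_{\rm vir}^{1/2}\otimes W\bigr)
\in\bQ(t^{1/2}).
\]
Virtual localisation and Riemann--Roch \cite{fg} express this as an integral over the
compact fixed locus, written out in \eqref{local}. The integral involves only rational
Chern classes. We use it to interpret $K_{\rm vir}^{1/2}$ and the fractional power in
\eqref{kappa}.

\begin{remark}
The reason for matching these branes plays no part in the proofs, but is easily seen on a
general spectral curve. Up to a fixed twist, $\bD(\bE)$ is the sum of the fibres of the
spectral line bundle at the points on the zero section. Its $d$th exterior power is
therefore the Fourier transform of the set of line bundles with poles at $d$ of those
points, and this set is the fibre of $S_d$; compare \cite{hi,ga,fj}. For
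$\bD(\Lambda^2\bE)$, the points are replaced by pairs of opposite eigenvalues. The spaces
$A_{d_1,d_2}$ are Gaiotto's Lagrangians \cite{ga} for the Bump--Friedberg period \cite{bf},
with the stability condition that $\psi$ be cyclic. In the dictionary of \cite{bzsv}, that
period is dual to the representation $\mathbb{C}^N\oplus\Lambda^2\mathbb{C}^N$.
\end{remark}

\section{The reciprocity theorems}\label{statements}

\begin{theorem}[Reciprocity over the Hitchin base]\label{iso}
Let $0\le d,d'<(N-1)(2g-2)$. In the $T$-equivariant derived category of $B$,
\[
Rh_*\bigl(S_d;\ \det M^{[d]}\otimes\Lambda^{d'}\bD(\bE)\bigr)\;\cong\;
Rh_*\bigl(S_{d'};\ \det M^{[d']}\otimes\Lambda^{d}\bD(\bE)\bigr).
\]
If $N$ divides $d$ and $d'$, the same holds for $\tilde S_d$, $\tilde S_{d'}$ and $\tilde\bE$.
\end{theorem}

\begin{theorem}[Reciprocity of indices]\label{num}
For all labels $\bd,\bd'$ and all $\kappa\in\bQ$,
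\[
\Ind\bigl(A_\bd;\Lambda_{\bd'}(\bE)\bigr)=\Ind\bigl(A_{\bd'};\Lambda_\bd(\bE)\bigr).
\]
\end{theorem}

\noindent When both labels consist only of pairs $(p_i,k_i)$, at distinct points, this is
the symmetry of \cite{hh}, up to normalisation. When only $d_1$ and $d_1'$ are non-zero, it is
the numerical form of Theorem~\ref{iso}: the spaces $A_{d,0}$ and $S_d$ have the same fixed
locus $C^{(d)}$, and their tangent classes there differ by the constant $\RG(\bK)$.
Products of exterior powers span the ring of Schur functors, so by linearity the theorem
covers all Schur functors of the Dirac bundle.

\begin{example}\label{product}
Take $\bd'=0$. The space $A_0$ has one fixed point, where \eqref{tangent} telescopes to
$\sum_{k=1}^N\RG(\bK^k)$. Hence
\[
\Ind(A_0;\cO)=\theta^{g-1},\qquad\theta:=\prod\nolimits_{k=1}^N\sh(t^k)^{1-2k}.
\]
The class of $\bD$ on the string $\bK^{(n-1)/2}+\dots+\bK^{(1-n)/2}$ is
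$n(g-1)(t^{n/2}+t^{-n/2})$. At the fixed point, $\bE$ is a string of length $N$ and
$\Lambda^2\bE$ is a sum of strings of lengths $2N-3,2N-7,\dots$. With
$\omega_n(f)=(1+ft^{n/2})^n(1+ft^{-n/2})^n$, Theorem~\ref{num} gives
\[
\sum_{d_1,d_2}\Ind(A_{d_1,d_2};\cO)\,f_1^{d_1}f_2^{d_2}
=\Bigl(\theta\,\omega_N(f_1)\prod_{l=1}^{\lfloor N/2\rfloor}\omega_{2N+1-4l}(f_2)\Bigr)^{g-1}.
\]
\end{example}

\section{A symmetric kernel}\label{kernel}

We now prove Theorem~\ref{iso}. All constructions in this section are $T$-equivariant.

\para{Reduction to a $2\times2$ matrix.}
In the complex $\Phi:E\bK^{-1}\to E$ of \eqref{higgs}, the summands $v_0,\dots,v_{N-3}$ of
the source map isomorphically onto the summands $v_1,\dots,v_{N-2}$ of the target. Dividing
by this acyclic subcomplex, and writing $b=a_{N-1}$, leaves
\begin{equation}\label{F}
F=\Bigl(\bK^{1-N}\oplus\bK^{-N}(D)
\xrightarrow{\ \left(\begin{smallmatrix}\sigma&0\\-b&-\alpha\end{smallmatrix}\right)\ }
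\bK^{1-N}(D)\oplus\cO\Bigr)
\end{equation}
in degrees $-1$ and $0$. Thus $\bD(\bE)=\RG(M\otimes F)$ on $S_d$.

\para{Antisymmetrisation.}\label{anti}
Let $X$ be a scheme over $C^{(d')}$, with universal divisor $D'\subset C\times X$. The
projection $\pi:X\times_{C^{(d')}}C^{d'}\to X$ is finite and flat, and its source has $d'$
tautological maps $\mathrm{pr}_i$ to $D'$. For a complex $G$ of vector bundles on $D'$, in
degrees $-1$ and $0$, define
\[
Q(G)=\Bigl(\pi_*\bigotimes\nolimits_i\mathrm{pr}_i^*G\Bigr)^{\rm sign}.
\]
We use the following properties.
\begin{enumerate}\itemsep0ex
\item[(i)] $Q(G)$ is a complex of vector bundles in degrees $[-d',0]$. The functor $Q$
commutes with base change and preserves quasi-isomorphisms.
\item[(ii)] The terms of $Q(G)$ are locally generated by antisymmetrised products of
sections of $G$. Indeed, the $\mathrm{pr}_i$ define a closed embedding into the $d'$th fibre
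power of $D'$.
\item[(iii)] Tensoring $G$ with a line bundle $L$ tensors $Q(G)$ with the norm of $L$.
Moreover $Q(L)=\det L^{[d']}$, and antisymmetrised products correspond to wedge products.
In a local coordinate, this says that the Vandermonde determinant freely generates the
alternating functions over the symmetric ones.
\item[(iv)] If $X=C^{(d')}\times X_0$ and $G$ comes from $C\times X_0$, the direct image
of $Q(G)$ on $X_0$ is $\Lambda^{d'}\RG(G)$, by the K\"unneth formula. The same holds with $C$
replaced by an open subset.
\end{enumerate}

\para{Jets of spectral curves.}
Let $\cU$ be the total space of the vector bundle over $C^{(d)}\times C^{(d')}$ whose fibre
at $(D,D')$ consists of the pairs
\[
(a,b)\in H^0\bigl((\bK^N\oplus\bK^{N-1})|_{D+D'}\bigr).
\]
Let $\cU_D$ be the sub-bundle where $a|_D=0$, and $Y\subset\cU_D$ the subscheme where also
$a|_{D'}=0$. Over $\cU_D$ we have $a=\sigma\alpha$ for a unique section $\alpha$ of
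$\bK^N(-D)|_{D'}$. So \eqref{F} defines a complex $F$ on $D'$, and we obtain $Q(F)$ on $\cU_D$.

Let $Z\subset C\times Y$ be the subscheme of $D\cap D'$ on which $b$ vanishes. It is finite
over $Y$, and we let $\cJ\subset\cO_Y$ be the zeroth Fitting ideal of the direct image of
$\cO_Z$. The definitions of $\cU$, $Y$ and $\cJ$ are \emph{symmetric} in $D$ and $D'$.

\begin{lemma}\label{support}
$Y$ has codimension at least $d'$ in $\cU_D$, and $Q(F)$ is exact off $Y$.
\end{lemma}

\begin{proof}
The coordinate $b$ is unconstrained, and we omit it from the count. Then $\cU_D$ has
dimension $d+2d'$. The pairs $(D,D')$ whose greatest common divisor has degree $k$ form a
set of dimension $d+d'-k$. Over such a pair, $a$ must vanish on the least common multiple,
which leaves $k$ parameters. So $Y$ has dimension $d+d'$.

Now fix a closed point of $\cU_D$. Choose an affine open $U\subset C$ containing $D+D'$ and
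extend $\alpha$ and $b$ from $D'$ to $U$, with $\alpha\ne0$. Then $F$ extends to a complex
$F_U$ which resolves a sheaf $\mathcal{G}$ of finite length, and the length of
$\mathcal{G}_p$ is the order of $\sigma\alpha$ at $p$. By (\ref{anti}.iv), the complex
$Q(F_U)$ on the affine scheme $U^{(d')}$ resolves the module
\[
\Lambda^{d'}H^0(\mathcal{G})=\bigoplus_{\sum m_p=d'}\ \bigotimes_p\Lambda^{m_p}\mathcal{G}_p ,
\]
whose summands are supported at the divisors $\sum m_pp$. It is therefore exact near any $D'$
which is not contained in the divisor of $\sigma\alpha$. Its fibre at $D'$ is the fibre of
$Q(F)$ at our point, so the latter is exact if $a|_{D'}\ne0$.
\end{proof}

\begin{proposition}\label{ideal}
On $\cU_D$, the complex $Q(F)$ is a resolution of the sheaf
\[
\cJ\otimes\det\cO^{[d']}\otimes\langle\cO(D),\cO(D')\rangle .
\]
\end{proposition}

\begin{proof}
The variety $\cU_D$ is smooth, and $Q(F)$ has length $d'$ and is exact in codimension less
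than $d'$. By the acyclicity lemma \cite[\S1.4]{bh}, it resolves
$\mathcal{H}:=H^0Q(F)$. By the Auslander--Buchsbaum formula, the associated points of
$\mathcal{H}$ have codimension at most $d'$. They are thus generic points of $Y$.

Consider on $D'$ the complex $F'=\bigl(\bK^{-N}(D)\xrightarrow{-a}\cO(D)\bigr)$. There is a
morphism $F\to F'$, given by the second projection in degree $-1$ and by $(b,\sigma)$ in
degree $0$. It is a quasi-isomorphism wherever $b$ is invertible on $D'$.

By (\ref{anti}.ii, iii), $H^0Q(F')$ is the quotient of $\det\cO(D)^{[d']}$ by the span of the
sections $as_1\wedge s_2\wedge\dots\wedge s_{d'}$. These cut out the zero scheme of
$a|_{D'}$, so $H^0Q(F')=\det\cO(D)^{[d']}|_Y$. We obtain a map
\[
\mathcal{H}\longrightarrow\det\cO(D)^{[d']}\big|_Y
=\det\cO^{[d']}\otimes\langle\cO(D),\cO(D')\rangle\big|_Y .
\]
As $b$ is unconstrained on $Y$, it is invertible on $D'$ at each generic point of $Y$. The map
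is an isomorphism at those points, and hence injective.

Its image is generated by the wedge products of sections in the image of $(b,\sigma)$. These
are the maximal minors of a presentation of the direct image of $\cO(D)|_Z$. Locally on $Y$, the
line bundle $\cO(D)|_Z$ is trivial, so the minors generate $\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Restricting $(a_N,a_{N-1})$ to $D+D'$ defines a morphism
$\mathrm{res}:C^{(d)}\times C^{(d')}\times B\to\cU$. The inverse image of $\cU_D$ is
$S_d\times C^{(d')}$. It has the expected codimension $d$, so derived base change applies to
the inclusion $\cU_D\subset\cU$. Regard $\cJ$ as a sheaf on $\cU$. By (\ref{anti}.iii, iv) and
Proposition~\ref{ideal}, the left side of the theorem is the direct image to $B$ of
\begin{equation}\label{symkernel}
\det M^{[d]}\otimes\det M^{[d']}\otimes\langle\cO(D),\cO(D')\rangle\otimes
L\mathrm{res}^*\cJ .
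\end{equation}
This is symmetric in $D$ and $D'$, which proves the first assertion.

Replacing $\bE$ by $\tilde\bE$ twists $F$ by $R^{-1}$. By the projection formula,
\eqref{symkernel} is then tensored with the direct image $\mathcal{V}$ of
$\langle R,\cO(D')\rangle^{-1}$ from $\tilde C^{(d)}\times C^{(d')}$ to
$C^{(d)}\times C^{(d')}$. Since $N$ divides $d'$, the group $\mu_N$ acts trivially on this line
bundle, and $\mathcal{V}$ is a vector bundle of rank $N^{2g}$. The right side involves instead
the direct image $\mathcal{V}'$ of $\langle\cO(D),R'\rangle^{-1}$, where $R'^N\cong\cO(D')$.
It remains to show that $\mathcal{V}\cong\mathcal{V}'$.

On $\tilde C^{(d)}\times\tilde C^{(d')}$ there are canonical isomorphisms
\[
\langle R,\cO(D')\rangle\cong\langle R,R'\rangle^{N}\cong\langle\cO(D),R'\rangle .
\]
Pull-back, this identification and summation over $R$ define a map
$\mathcal{V}\to\mathcal{V}'$. Over a point $(D,D')$, write the roots as $R_0\xi$ and $R_0'\eta$,
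with $\xi,\eta$ of order dividing $N$. By bimultiplicativity, the entry $(\xi,\eta)$ of our map is,
up to non-zero factors depending on $\xi$ or $\eta$ alone, the inverse of the scalar
\[
\mathbb{C}=\langle\xi,\cO\rangle\cong\langle\xi,\eta\rangle^N\cong\langle\cO,\eta\rangle
=\mathbb{C}.
\]
This scalar is the Weil pairing, which is perfect. So the map is a finite Fourier transform on
each fibre, and is invertible.
\end{proof}

\section{From the curve to the affine line}\label{line}

In this section we express the indices of Theorem~\ref{num} through certain rational functions
$I(\bd,\bd')$ which do not depend on $C$.

\para{Fixed points.}\label{fixed}
The summands of $E_0$ have distinct $T$-weights. On the fixed locus of $A_{d_1,d_2}$, we
therefore have $\psi^*=0$ and
\[
E=\bigoplus\nolimits_{i=1}^Nx_i,\qquad x_i=\bK^{i-N}(D_i),\qquad
E^+=\bigoplus\nolimits_{i\equiv N\ (2)}x_i .
\]
Regularity of $\Phi_0$ says that $D_1\ge\dots\ge D_N\ge D_{N+1}:=0$. The fixed components are
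thus the products $\prod_iC^{(\mu_i-\mu_{i+1})}$, where $\mu_i=\deg D_i$, and $\mu$ runs over the
partitions with at most $N$ parts such that
\begin{equation}\label{type}
\mu_1+\mu_3+\dots=d_1+d_2,\qquad\mu_2+\mu_4+\dots=d_2 .
\end{equation}
The part of weight zero in \eqref{tangent} is $\sum_i\RG(\cO(D_i-D_{i+1})-\cO)$, the tangent
bundle of the component. So the virtual class of each component is its fundamental class.

The Quot and Grassmann bundles of \S\ref{hecke}, and the bundles $\Ob$ on them, are defined
without reference to $\Phi$. They form a smooth projective tower over $A_{d_1,d_2}$, in which the
class of $A_\bd$ is the Koszul class of the sum of the bundles $\Ob$; we call this sum $\Ob$
again. At a fixed point of the tower, a step of type (i) replaces each $x_i$ by $x_i(G_i)$, for
effective divisors $G_i$ of total degree $r$. A step of type (ii) replaces $x_i$ by $x_i(p)$
for $i$ in a $k$-element subset of $\{1,\dots,N\}$. Every fixed component $X$ of the tower is
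again a product of symmetric powers. If $\mathcal{N}$ is its virtual normal bundle,
\begin{equation}\label{local}
\Ind(A_\bd;W)=\sum_X\int_X\mathrm{ch}(W)\,\hat A(TX)\,
\frac{\sh(\Ob^\vee)}{\sh(\mathcal{N}^\vee)},
\end{equation}
where $\sh$ is extended multiplicatively from line bundles.

On $X$, the line bundle $\det E\otimes\det E_0^{-1}$ has weight zero. Hence both sides of
Theorem~\ref{num} are polynomials in $\kappa$, and \emph{we may assume that $\kappa$ is an
integer}.

\para{Multiplicative families.}
Fix a finite ordered set of colours $\gamma$ and a commutative $\bQ$-algebra of coefficients. For a vector
$\mathbf{n}=(n_\gamma)$ of natural numbers, let $[\mathbf{n}]$ be the ordered set with $n_\gamma$
elements of colour $\gamma$, listed colour by colour. Each of its subsets is canonically a set of the
same kind. Suppose given power series $\varphi_{\mathbf{n}}$ in variables
$\delta_{ij}=\delta_{ji}$, for $i,j\in[\mathbf{n}]$, with $\varphi_0=1$. Call them
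\emph{multiplicative} if, whenever $[\mathbf{n}]$ is split into two subsets and the $\delta_{ij}$
joining them are set to zero, $\varphi_{\mathbf{n}}$ becomes the product of the series of the two
subsets.

We evaluate such a family in two ways. On $C^{[\mathbf{n}]}$, let $\delta_{ij}$ be the class of a
diagonal if $i\ne j$, and let $\delta_{ii}$ be $c_1(TC)$ on the $i$th factor. On the affine line with
tangent weight $\ep$, all these classes become $\ep$. Accordingly, put
\[
Z_C=\sum_{\mathbf{n}}\frac{z^{\mathbf{n}}}{\mathbf{n}!}\int_{C^{[\mathbf{n}]}}\varphi_{\mathbf{n}},
\qquad
Z_\ep=\sum_{\mathbf{n}}\frac{z^{\mathbf{n}}}{\mathbf{n}!\,\ep^{|\mathbf{n}|}}\,
\varphi_{\mathbf{n}}\big|_{\delta_{ij}=\ep}.
\]
Write $[\ep^0]$ for the constant term of a Laurent series in $\ep$.

\begin{lemma}\label{universal}
For a multiplicative family, $\log Z_C=(2-2g)\,[\ep^0]\log Z_\ep$.
\end{lemma}

\begin{proof}
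A monomial in the $\delta_{ij}$ is a graph on $[\mathbf{n}]$, with loops and multiple edges
allowed. Its coefficient in $\varphi_{\mathbf{n}}$ is the product of the coefficients of its connected
components, and both evaluations factor in the same way. By the exponential formula, the two
logarithms are the corresponding sums over connected graphs. A connected graph with $n$ vertices and
$e$ edges contributes $\ep^{e-n}$ on the line. Its integral over $C^n$ vanishes unless $e=n$. In that
case a spanning tree cuts out the small diagonal transversally, and the remaining edge restricts
there to $c_1(TC)$, of degree $2-2g$.
\end{proof}

\para{The integrand.}\label{integrand}
We sum \eqref{local}, for $W=\Lambda_{\bd'}(\bE)$, over labels. Fix the number of entries $r_i$ in
each label, and give each of $d_1,d_2,r_i$ and $d_1',d_2',r_i'$ its own formal variable. Fix also two
lists of pairs $(p,k)$, give each pair a variable of square zero, and let the labels run over all
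sublists. Write $f^\bd s^{\bd'}$ for the resulting monomial and $n(\bd,\bd')$ for the number of pairs
$(p,k)$ used. The variables of $d_1',d_2',r_i'$ are placed in the algebra of coefficients, a power
series ring over $\bQ(t^{1/2})$.

We take one colour for each divisor $D_i-D_{i+1}$, and one for each divisor $G_i$ of each step of
type (i). We take one for each step of type (ii) together with a choice of $k$-element subset, and one
for each factor $\Lambda^k\bE_p$ of $W$. Each $z_\gamma$ is then a non-constant monomial in $f$ and $s$.
Pull back the integrand from symmetric to Cartesian powers of $C$, which accounts for the factor
$1/\mathbf{n}!$. Let each point $p$ vary over its own copy of $C$, and insert the class $\delta_{ii}$
there, which multiplies the integral by $2-2g$.

Apart from line bundles at the points $p$, all our $K$-classes are built from terms $\RG(x)$, where
$x=x_\varnothing(\sum_im_i\Delta_i)$. Here $\Delta_i$ is the graph of the $i$th point, the integer $m_i$
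depends only on its colour, and $x_\varnothing$ is a monomial in $t^{1/2}$ and $K^{1/2}$. Let $q_i$ be the
tangent line at the $i$th point. Adding the points one at a time gives
\begin{equation}\label{telescope}
\RG(x)-\RG(x_\varnothing)=\sum_i\frac{q_i^{m_i}-1}{1-q_i^{-1}}\cdot
x_\varnothing\Bigl(\sum\nolimits_{j<i}m_j\Delta_j\Bigr)\Big|_{\Delta_i}.
\end{equation}
This is a signed sum of line bundles. Each is attached to a point $i$, and its Chern class is a linear
form in the $\delta_{ij}$, with coefficients depending only on the colours and the order. The bundles $TX$
and $\Ob$ split in the same manner, without signs. The lines in $\mathcal{N}$ have non-zero weight, so $\sh$ is
invertible on them. It follows that the integrand, divided by its value for $\mathbf{n}=0$, is a product of
power series attached to the points, and forms a multiplicative family.

Now set every $\delta_{ij}=\ep$, and write
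\[
q=e^\ep,\qquad\tau=tq .
\]
Then $\bK$ becomes $\tau^{-1}$, the bundle $\cO(D)$ becomes $q^{\deg D}$, and \eqref{telescope} telescopes
to $(x-x_\varnothing)/(1-q^{-1})$. Define the \emph{local value} of any of our classes by these substitutions and the rule
\begin{equation}\label{rule}
\RG(x)\longmapsto x/(1-q^{-1}),
\end{equation}
with exterior powers computed from the Adams operations $q\mapsto q^l$, $t\mapsto t^l$. The tangent bundle of
$C^{(n)}$ has local value $q+\dots+q^n$, so its $\hat A$-class, divided by $n!\,\ep^n$, is
$1/\prod_{l=1}^n\sh(q^{-l})$. At a point $p$, the inserted $\delta_{ii}$ cancels the factor $1/\ep$. Let
$\mathcal{T}_X=TX+\mathcal{N}-\Ob$, let $\mathcal{T}_0$ be the same class for $A_0$, and define
\begin{equation}\label{Idef}
I(\bd,\bd')=\sum_X\ \text{local value of}\ \
\frac{\Lambda_{\bd'}(\bE)}{\sh\bigl((\mathcal{T}_X-\mathcal{T}_0)^\vee\bigr)}
\ \in\bQ(q^{1/2},t^{1/2}).
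\end{equation}

\begin{proposition}\label{transfer}
With $\theta$ as in Example~\ref{product}, and expanding in $\ep$ at fixed $t$,
\[
\sum(2-2g)^{n(\bd,\bd')}\Ind\bigl(A_\bd;\Lambda_{\bd'}(\bE)\bigr)f^\bd s^{\bd'}
=\theta^{g-1}\exp\Bigl((2-2g)\,[\ep^0]\log\sum I(\bd,\bd')f^\bd s^{\bd'}\Bigr).
\]
\end{proposition}

\begin{proof}
By \S\ref{integrand}, the left side is $\theta^{g-1}\Pi_CZ_C$, where $\Pi_C$ is the product of the total
exterior powers of the Dirac complexes at the fixed point of $A_0$. The sum on the right is $\Pi_\ep Z_\ep$,
where $\Pi_\ep$ is the local value of that product. In view of Lemma~\ref{universal}, we need only check that
$\log\Pi_C=(2-2g)[\ep^0]\log\Pi_\ep$. The logarithm of a total exterior power is linear in the Adams
operations. The $l$th operation takes $\RG(t^uK^v)$ to $t^{lu}(2v-1)(g-1)$. It takes the local value to
$t^{lu}q^{-lv}/(1-q^{-l})$, whose constant term is $t^{lu}(\frac12-v)$, as required.
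\end{proof}

\section{Macdonald duality}\label{macdonald}

It remains to evaluate $I(\bd,\bd')$. From now on, $x=(x_1,\dots,x_N)$ are variables, and
\[
(w)_m=\prod\nolimits_{l=0}^{m-1}(1-wq^l),\qquad\rho_i=\tfrac{N+1}2-i,\qquad
c=-t^{-1/2}=-(q/\tau)^{1/2}.
\]

\para{Macdonald polynomials.}\label{facts}
Let $P_\mu(x)=P_\mu(x;q,\tau)$ be the Macdonald polynomials and $e_k$ the elementary symmetric functions, and
define $g_r$ by $\sum_ru^rg_r(x)=\prod_i(\tau ux_i)_\infty/(ux_i)_\infty$. Let $\mathsf{T}_i$ be the shift
$x_i\mapsto qx_i$. We need the following results, which we have rescaled by homogeneity.
\begin{enumerate}\itemsep0ex
\item[(i)] Evaluation and duality \cite[VI.6]{mac}:
\[
P_\mu(\tau^\rho)=\tau^{-\sum\mu_i\rho_i}\prod_{i<j}
\frac{(\tau^{j-i+1})_{\mu_i-\mu_j}}{(\tau^{j-i})_{\mu_i-\mu_j}},\qquad
P_\mu(\tau^\rho)P_\lambda(q^\mu\tau^\rho)=P_\lambda(\tau^\rho)P_\mu(q^\lambda\tau^\rho).
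\]
\item[(ii)] The Littlewood identity \cite[p.~349]{mac}, graded by the number $d_1$ of odd columns as in \cite{war}:
\[
g_{d_1}(x)\,g_{d_2}(x_ix_j:i<j)=\sum_\mu\ell_\mu P_\mu(x),\qquad
\ell_\mu=\prod\frac{1-q^{\rm arm}\tau^{{\rm leg}+1}}{1-q^{{\rm arm}+1}\tau^{\rm leg}} .
\]
The sum is over the $\mu$ satisfying \eqref{type}, and the product over the boxes of $\mu$ of even leg length.
\item[(iii)] The operator of Noumi and Sano \cite{ns},
\[
\mathsf{G}_r=\tau^{-r(N-1)/2}\sum_{\nu\in\mathbb{N}^N,\,|\nu|=r}\
\prod_{i<j}\frac{q^{\nu_i}x_i-q^{\nu_j}x_j}{x_i-x_j}
\prod_{i,j}\frac{(\tau x_i/x_j)_{\nu_i}}{(qx_i/x_j)_{\nu_i}}\ \prod_i\mathsf{T}_i^{\nu_i},
\]
acts on $P_\lambda$ by the scalar $g_r(q^\lambda\tau^\rho)$.
\item[(iv)] Macdonald's operator \cite[VI.3--4]{mac},
\[
\mathsf{E}_k=\tau^{-k(N-k)/2}\sum_{|J|=k}\ \prod_{i\in J,\,j\notin J}
\frac{\tau x_i-x_j}{x_i-x_j}\ \prod_{i\in J}\mathsf{T}_i ,
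\]
acts on $P_\lambda$ by the scalar $e_k(q^\lambda\tau^\rho)$.
\end{enumerate}

\para{The Dirac classes.}
By \eqref{rule}, the local value of $\bD$ on a line bundle $y$ is $-t^{-1/2}y(1-\tau)/(1-q)$. So, if the summands
of $\bE$ have local values $x_i$, then $\Lambda^r\bD(\bE)$ has local value $c^rg_r(x)$, and $\Lambda_\bd(\bE)$ has
local value
\begin{equation}\label{Gd}
\Gamma_\bd(x)=c^{d_1+d_2}g_{d_1}(x)\,g_{d_2}(x_ix_j:i<j)\prod_ic^{r_i}g_{r_i}(x)\prod_ie_{k_i}(x).
\end{equation}
This is a symmetric polynomial, homogeneous of degree $|\bd|$.

The other factor in \eqref{Idef} is a product of \emph{weights}, one from $A_{d_1,d_2}$ and one from each Hecke
step. Put $[w]_m=\prod_{l=0}^{m-1}\sh(wq^l)$ for $m\ge0$, so that
\begin{equation}\label{bracket}
[w]_m/[w']_m=(w'/w)^{m/2}\,(w)_m/(w')_m .
\end{equation}
Consider a term $\RG(y)-\RG(y_\varnothing)$ of the tangent class, where $y_\varnothing^{-1}$ has local value $w$. It
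contributes $[w]_m$ to the weight if $y^{-1}$ has local value $wq^m$, and $(-1)^m/[q/w]_m$ if that value is $wq^{-m}$.

\begin{lemma}\label{weight}
The component $\mu$ of the fixed locus of $A_{d_1,d_2}$ has weight $c^{d_1+d_2}\ell_\mu P_\mu(\tau^\rho)$.
\end{lemma}

\begin{proof}
The $i$th summand of $E$ has local value $\tau^{N-i}q^{\mu_i}$. For $i<j$, put $l=j-i$ and $m=\mu_i-\mu_j$.
The two terms of \eqref{tangent} which involve $(x_i/x_j)^{\pm1}$ contribute
\begin{align*}
(-1)^m\frac{[\tau^{l+1}]_m}{[q\tau^{l-1}]_m}
&=(c\tau^{-1/2})^m\frac{(\tau^{l+1})_m}{(q\tau^{l-1})_m}&&\text{for $l$ odd},\\
(-1)^m\frac{[q\tau^l]_m}{[\tau^l]_m}
&=(c^{-1}\tau^{-1/2})^m\frac{(q\tau^l)_m}{(\tau^l)_m}&&\text{for $l$ even}.
\end{align*}
Write $H_l(m)=(\tau^{l+1})_m/(q\tau^l)_m$. For each $i$ with $N-i$ even, the terms $x_i+\bK/x_i$ contribute
$c^{\mu_i}H_{N-i}(\mu_i)$.

Collect the monomial factors first. The pairs $(i,j)$ with $j>i$, together with the framing, give the $\mu_i$th
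power of $c\,\tau^{-(N-i)/2}$. The pairs $(j,i)$ with $j<i$ give the $\mu_i$th power of $\tau^{(i-1)/2}$ if $i$ is odd,
and of $c^{-1}\tau^{(i-1)/2}$ if $i$ is even. By \eqref{type}, the total is $c^{d_1+d_2}\tau^{-\sum\mu_i\rho_i}$.

Next, the boxes in row $i$ with leg length $j-i$ have arm lengths from $\mu_i-\mu_j$ to $\mu_i-\mu_{j+1}-1$. Therefore
\[
\ell_\mu=\prod_{i\le j\le N,\ j-i\ \rm even}H_{j-i}(\mu_i-\mu_{j+1})\big/H_{j-i}(\mu_i-\mu_j).
\]
Here a pair $i<j\le N$ receives the factor $H_{l-1}(m)$ if $l$ is odd, and $H_l(m)^{-1}$ if $l$ is even. There remain
the factors $H_{N-i}(\mu_i)$ for $N-i$ even. Multiplying by the evaluation formula (\ref{facts}.i) gives exactly the
factors listed above.
\end{proof}

\begin{lemma}\label{operators}
Let the summands of $E$ have local values $x_i$. A Hecke step of type {\rm(i)} with $\deg G_i=\nu_i$ has as its weight
the coefficient of $\prod\mathsf{T}_i^{\nu_i}$ in $c^r\mathsf{G}_r$. A step of type {\rm(ii)} with subset $J$ has as its
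weight the coefficient of $\prod_{i\in J}\mathsf{T}_i$ in $\mathsf{E}_k$.
\end{lemma}

\begin{proof}
In type (ii) the weight is $\prod_{i\in J,j\notin J}\sh(\tau x_i/x_j)/\sh(x_i/x_j)$, as claimed. In type (i), the
relative tangent class is $\RG\bigl((E^\vee-E'^\vee)(E'-E\bK)\bigr)$. Its dual has local value
\[
\sum_{i,j}\frac{x_i}{x_j}\cdot\frac{1-q^{\nu_i}}{1-q}\cdot(q^{-\nu_j}-\tau).
\]
By \eqref{bracket}, the weight is
\[
\prod_{i,j}\frac{[\tau x_i/x_j]_{\nu_i}}{[q^{-\nu_j}x_i/x_j]_{\nu_i}}
=q^{-r^2/2}\tau^{-Nr/2}\prod_{i,j}\frac{(\tau x_i/x_j)_{\nu_i}}{(q^{-\nu_j}x_i/x_j)_{\nu_i}} .
\]
Now apply the elementary identities
\[
\frac{(q)_m}{(q^{-m})_m}=(-1)^mq^{m(m+1)/2},\qquad
\frac{(qz)_m\,(q/z)_n}{(q^{-n}z)_m\,(q^{-m}/z)_n}=q^{mn}\,\frac{q^mz-q^n}{z-1}
\]
to the terms $i=j$ and to the pairs $i\ne j$. They convert the last product into the one in $\mathsf{G}_r$,
multiplied by $(-1)^rq^{r(r+1)/2}$. The total prefactor is $(-1)^rq^{r/2}\tau^{-Nr/2}=c^r\tau^{-r(N-1)/2}$.
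\end{proof}

\begin{proof}[Proof of Theorem~\ref{num}]
Let $\mathsf{H}$ be the product of the operators $c^{r_i}\mathsf{G}_{r_i}$ and $\mathsf{E}_{k_i}$ of the label $\bd$. Their
coefficients are unchanged when all $x_i$ are rescaled together. The last factor in \eqref{kappa} has local value
$q^{-\kappa|\bd|}$. The two lemmas therefore give
\[
I(\bd,\bd')=q^{-\kappa|\bd||\bd'|}\sum_\mu c^{d_1+d_2}\ell_\mu P_\mu(\tau^\rho)\,
(\mathsf{H}\Gamma_{\bd'})(q^\mu\tau^\rho),
\]
with $\mu$ as in \eqref{type}. Expand $\Gamma_{\bd'}=\sum_\lambda\beta'_\lambda P_\lambda$ and
$\Gamma_\bd=\sum_\mu\beta_\mu P_\mu$. Replace $\mathsf{H}$ by its eigenvalue on $P_\lambda$, exchange $\lambda$ and $\mu$
by duality, and sum over $\mu$ by the Littlewood identity. Comparing with \eqref{Gd}, we find
\[
q^{\kappa|\bd||\bd'|}I(\bd,\bd')=\sum_\lambda\beta'_\lambda P_\lambda(\tau^\rho)\,\Gamma_\bd(q^\lambda\tau^\rho)
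=\sum_{\lambda,\mu}\beta'_\lambda\beta_\mu\,P_\lambda(\tau^\rho)P_\mu(q^\lambda\tau^\rho).
\]
By duality once more, $I(\bd,\bd')=I(\bd',\bd)$ for all labels. Since $2-2g\ne0$, Proposition~\ref{transfer}
carries this symmetry over to the indices.
\end{proof}

\section{Rank two}\label{ranktwo}

Let $N=2$ and $0\le i<g-1$. Following \cite{hmp}, let $L_i'$ be the component of the moduli of
$\mathrm{SU}(1,1)$-Higgs bundles which consists of bundles $P\oplus P^{-1}$, with $\deg P=g-1-i$ and off-diagonal Higgs
field. Let $\cL$ be the inverse determinant of cohomology, and $\Lambda_j$ the $2j$th exterior power of the Dirac bundle.

\begin{corollary}
For $0\le i,j<g-1$ and every $k$, there is a $T$-equivariant isomorphism
\[
H^k(L_i';\cL^2\otimes\Lambda_j)\;\cong\;H^k(L_j';\cL^2\otimes\Lambda_i)
\]
of modules over the functions on the Hitchin base.
\end{corollary}

\noindent Taking Euler characteristics recovers \cite[Theorem 1.1]{hmp}.

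\begin{proof}
With $P=\bK^{1/2}R^{-1}$, the stack $\tilde S_{2i}$ is a $\mu_2$-gerbe over $L_i'$, and $\Lambda_j$ pulls back to
$\Lambda^{2j}\bD(\tilde\bE)$. By Theorem~\ref{iso}, it suffices to show that
$\cL^2\cong t^{2g-2}\det M^{[2i]}$. Both line bundles come from $\tilde C^{(2i)}$.

Ignore the $T$-action and constant lines for a moment, and write $\lambda=\det\RG$. Then
$\cL^{-1}=\lambda(P)\lambda(P^{-1})=\langle P,P\rangle$, while
\[
(\det M^{[2i]})^{-1}=\lambda(M(-D))=\lambda(K^{1/2}P^2)=\lambda(K^{1/2}P)^2\langle P,P\rangle .
\]
By Serre duality, $\lambda(K^{1/2}P)^2=\lambda(K^{1/2}P)\lambda(K^{1/2}P^{-1})=\langle P,P\rangle$. So the two line
bundles agree. Finally, $T$ acts on $\det M^{[2i]}$ by $t^{-2i}$. Since $\chi(P)=-i$ and $\chi(P^{-1})=i+2-2g$, it
acts on $\cL$ by $t^{g-1-i}$. The weights therefore differ by $t^{2g-2}$, independently of $i$.
\end{proof}

\end{document}
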